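\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Counting Diophantine quadruples with the Chinese remainder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four distinct positive integers form a {\em Diophantine quadruple} if each of their six pairwise products is one less than a square. Martin and Sitar proved that the number of such quadruples in $[1,x]$ is asymptotic to $Cx^{1/3}\log x$, by way of the equidistribution of roots of quadratic congruences. We give a short, elementary, self-contained proof of their theorem, which also reduces the error term to $O(x^{1/3})$. The Chinese remainder theorem takes the place of equidistribution, and the constant $C$ comes from the area of a plane region.
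\end{abstract}

\maketitle

\section{Introduction}

A set of $m$ positive integers is called a {\em Diophantine $m$-tuple} when the product of any two different members is one less than a square; Fermat's set $\{1,3,8,120\}$ is the best known example. He, Togb\'e, and Ziegler~\cite{HTZ} showed that $m$ cannot exceed~4. Quadruples, on the other hand, are plentiful. As Euler knew, every Diophantine pair $\{a,b\}$, with $r=\sqrt{ab+1}$, extends to the Diophantine quadruple
\begin{equation}
  \{a,\ b,\ a+b+2r,\ 4r(a+r)(b+r)\}.
\label{euler}
\end{equation}
Quadruples of this shape are called {\em doubly regular}.

Dujella~\cite{D08} found that the number of Diophantine quadruples in $[1,x]$ has order of magnitude $x^{1/3}\log x$. Martin and Sitar~\cite[Theorem~1.1]{MS} then obtained an asymptotic formula, with the error term
\[
  O\big(x^{1/3}(\log x)^{2/3+\sqrt2/6}(\log\log x)^{5/12}\big).
\]
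Our aim is to give a simple proof of their theorem, in the following stronger form.

\begin{theorem}
For $x\ge4$, there are
\[
  Cx^{1/3}\log x+O(x^{1/3})
\]
Diophantine quadruples in $[1,x]$, where $C=2^{4/3}/\big(3\Gamma(\tfrac23)^3\big)$.
\label{main thm}
\end{theorem}

The main term comes from $Q(x)$, the number of doubly regular quadruples in $[1,x]$. Martin and Sitar sort these by~$b$, and so they need to know how the roots of $r^2\equiv1\pmod b$ are distributed. For this they extend both the Erd\H os--Tur\'an inequality and Hooley's bound~\cite{hooley} for exponential sums; they then evaluate the main term using mean values of multiplicative functions and hypergeometric identities. We sort instead by the reduced fraction $u/v=a/(r+1)$. Once this fraction is fixed, $r$ runs through a single residue class modulo $uv$, and no question of distribution remains. The outcome is a pair of inequalities with no error terms, which we prove in Section~\ref{regular section}. For $y>0$, put
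\begin{equation}
  N(y)=\#\big\{(u,v)\in\mathbb Z^2\colon u,v\ge1,\ \gcd(u,v)=1,\ uv(u+v)\le y^{3/2}\big\}.
\label{N def}
\end{equation}

\begin{theorem}
If $x>0$ and $y=(x/4)^{1/3}$, then
\[
  \sum_{k\ge4}N\Big(\frac yk\Big)\le Q(x)\le\sum_{k\ge1}N\Big(\frac yk\Big).
\]
\label{sandwich thm}
\end{theorem}

The ideas behind this theorem are old ones. Fixing $u/v$ selects one of the lines that rule the hyperboloid $r^2-ab=1$, and we exploit the symmetry between $a$ and $b$ in the manner of Dirichlet's hyperbola method. Dartyge and Martin~\cite{DM} used a related device, factoring the modulus and working modulo the smaller factor, together with bounds for Kloosterman sums, to sharpen the exponential sum estimate of~\cite{MS}. Dra\v zi\'c, Kazalicki, and Mrazovi\'c~\cite{DKM} have counted Diophantine pairs as integral points on this hyperboloid, by means of homogeneous dynamics.

We also need to know that the other quadruples are rare. Dujella~\cite[Section~4]{D08} proved that only $O(x^{0.292}\log^2x)$ of them lie in $[1,x]$. This bound is quoted in~\cite{MS} and would suffice here as well, so a reader who grants it may skip Section~\ref{other section}. To keep the whole argument self-contained, we give in that section a short proof of the following estimate.

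\begin{theorem}
For $x\ge4$ and $\ep>0$, the number of Diophantine quadruples in $[1,x]$ that are not doubly regular is $O_\ep(x^{1/4+\ep})$.
\label{other thm}
\end{theorem}

Much more is known about the structure of Diophantine quadruples than we shall need. Dujella~\cite{D04} proved strong gap principles for them, and a recent preprint of Dujella, Kazalicki, and Slijep\v cevi\'c~\cite{DKS} gives a computer-assisted proof that the three smallest elements always determine the fourth. Neither result is used here.

Theorem~\ref{main thm} is deduced from Theorems~\ref{sandwich thm} and~\ref{other thm} in Section~\ref{main section}. The deduction calls for a routine estimate of $N(y)$, whose proof is postponed to Section~\ref{lattice section}.

\section{Doubly regular quadruples}
\label{regular section}

This section contains the proof of Theorem~\ref{sandwich thm}. We attach a slope and a level to each ordered Diophantine pair, show that these nearly determine the size of the quadruple~\eqref{euler}, and then count one level at a time.

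\subsection{Parametrizing Diophantine pairs}

By an {\em ordered pair} we mean a pair $(a,b)$ of positive integers for which $r=\sqrt{ab+1}$ is an integer; necessarily $r\ge2$ and $a\ne b$. Its {\em slope} is the fraction
\[
  \frac uv=\frac a{r+1}=\frac{r-1}b,
\]
written with $u$ and $v$ positive and coprime, and its {\em level} is the integer $\lfloor(r-1)/(uv)\rfloor$. We write
\[
  D(a,b)=D(b,a)=4r(a+r)(b+r)
\]
for the largest element of the quadruple~\eqref{euler}.

\begin{lemma}
Let $u,v,k$ be positive integers with $\gcd(u,v)=1$. There is exactly one ordered pair $(a,b)$ of slope $u/v$ and level~$k$, and it satisfies
\[
  4k^3\big(uv(u+v)\big)^2<D(a,b)<4(k+2)^3\big(uv(u+v)\big)^2.
\]
\label{CRT lemma}
\end{lemma}

\begin{proof}
The ordered pairs of slope $u/v$ are given by
\[
  a=\frac{u(r+1)}v,\qquad b=\frac{v(r-1)}u,
\]
where $r\ge2$ is any integer that makes both quotients integral, that is, any such integer with
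\begin{equation}
  r\equiv1\pmod u\qquad\text{and}\qquad r\equiv-1\pmod v.
\label{congruences}
\end{equation}
The level equals $k$ precisely when $kuv<r\le(k+1)uv$. By the Chinese remainder theorem, this range contains exactly one solution of~\eqref{congruences}. Substituting for $a$ and $b$ gives
\[
  D(a,b)=\frac{4(u+v)^2}{uv}\cdot r\Big(r+\frac u{u+v}\Big)\Big(r-\frac v{u+v}\Big),
\]
and each of the last three factors lies strictly between $kuv$ and $(k+2)uv$.
\end{proof}

The lemma says nothing about level~0, but we can always avoid that level by exchanging $a$ and~$b$.

\begin{lemma}
Of the two ordered pairs $(a,b)$ and $(b,a)$, at least one has level $\ge1$, and at most one has level $\ge2$.
\label{swap lemma}
\end{lemma}

\begin{proof}
Let their slopes be $u/v$ and $u'/v'$. By~\eqref{congruences} we can write $r-1=um$ and $r+1=vn$ with positive integers $m$ and $n$, and $g=\gcd(m,n)$ divides $vn-um=2$. Since $a=un$, we have $u'/v'=(r-1)/a=m/n$. Hence $uv\cdot u'v'=uv\cdot mn/g^2=(r^2-1)/g^2$, so that
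\[
  \Big(\frac{r-1}2\Big)^2<uv\cdot u'v'<r^2.
\]
Thus one of the integers $uv$ and $u'v'$ is at most $r-1$, while they cannot both be at most $(r-1)/2$.
\end{proof}

\subsection{Summing over the levels}

\begin{proof}[Proof of Theorem~\ref{sandwich thm}]
The two smallest elements of the quadruple~\eqref{euler} are $a$ and $b$, so $Q(x)$ is the number of Diophantine pairs $\{a,b\}$ with $D(a,b)\le x$. Let $Q_k(x)$ be the number of ordered pairs of level $k$ with $D(a,b)\le x$. By Lemma~\ref{swap lemma},
\[
  \sum_{k\ge2}Q_k(x)\le Q(x)\le\sum_{k\ge1}Q_k(x).
\]
Since $x=4y^3$, Lemma~\ref{CRT lemma} and the definition~\eqref{N def} show that
\[
  N\Big(\frac y{k+2}\Big)\le Q_k(x)\le N\Big(\frac yk\Big)
\]
for every $k\ge1$. Combining the two displays gives the theorem.
\end{proof}

\section{The remaining quadruples}
\label{other section}

We turn to Theorem~\ref{other thm}. After recalling the classical descent for Diophantine triples, we show that a quadruple $a<b<c<d$ can fail to be doubly regular only if $ab<\sqrt d$. This leaves few choices for $a$ and $b$, and each choice has few extensions.

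\subsection{Descending from a triple}

For nonnegative $a,b,c$, write $r=\sqrt{ab+1}$, $s=\sqrt{ac+1}$, and $t=\sqrt{bc+1}$, and define
\[
  d_\pm=d_\pm(a,b,c)=a+b+c+2abc\pm2rst.
\]
Both functions are symmetric in $a,b,c$, and since $rst>abc$ we have
\begin{equation}
  d_+(a,b,c)>4abc.
\label{growth}
\end{equation}
Expanding the squares verifies the identities of Arkin, Hoggatt, and Straus~\cite{AHS},
\begin{equation}
  ad_\pm+1=(rs\pm at)^2,\qquad bd_\pm+1=(rt\pm bs)^2,\qquad cd_\pm+1=(st\pm cr)^2.
\label{squares}
\end{equation}
If $\{a,b\}$ is a Diophantine pair and $c=a+b+2r$, then $s=a+r$, $t=b+r$, and $a+b+c+2abc=2rst$. The last two elements of~\eqref{euler} are therefore
\begin{equation}
  c=d_+(a,b,0)\qquad\text{and}\qquad d=d_+(a,b,c),
\label{doubly regular}
\end{equation}
and~\eqref{squares} confirms that~\eqref{euler} is a Diophantine quadruple.

The next lemma is standard (compare~\cite{HTZ} and~\cite[Lemma~2.5]{DKS}), and we include its proof for completeness.

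\begin{lemma}
For every Diophantine triple $a<b<c$, there is an integer $e\ge0$ such that $ae+1$ and $be+1$ are squares,
\[
  c=d_+(a,b,e),\qquad\text{and}\qquad b+c-a-e=2\sqrt{bc+1}\,\sqrt{ae+1}.
\]
\label{descent lemma}
\end{lemma}

\begin{proof}
Put $e=d_-(a,b,c)$, $s'=rs-at$, and $t'=rt-bs$. The integers $s'$ and $t'$ are positive, because
\[
  (rs)^2-(at)^2=a(b+c-a)+1>0\quad\text{and}\quad(rt)^2-(bs)^2=b(a+c-b)+1>0.
\]
By~\eqref{squares} they are the square roots of $ae+1$ and $be+1$; in particular $e\ge0$. Applying~\eqref{squares} to $a,b,e$, and using $r^2-ab=1$, we get
\[
  ad_+(a,b,e)+1=(rs'+at')^2=s^2=ac+1,
\]
so $c=d_+(a,b,e)$. Finally, $b+c-a-e=2rst-2a(bc+1)=2ts'$.
\end{proof}

From this we derive a weak gap principle, of the kind found in~\cite{D04}.

\begin{lemma}
A Diophantine quadruple $a<b<c<d$ with $d\le a^2b^2$ is doubly regular.
\label{gap lemma}
\end{lemma}

\begin{proof}
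Let $z=\sqrt{cd+1}$. Lemma~\ref{descent lemma}, applied to $\{a,c,d\}$ and to $\{b,c,d\}$, provides integers $e,f\ge0$ with $d=d_+(a,c,e)=d_+(b,c,f)$ and
\begin{equation}
  a+e+2z\sqrt{ae+1}=c+d=b+f+2z\sqrt{bf+1},
\label{two ways}
\end{equation}
both square roots being integers. By~\eqref{growth} we have $e,f<d/(ab)\le\sqrt d<z$, and also $a,b<z$. So $a+e$ and $b+f$ both lie in $(0,2z)$, and each side of~\eqref{two ways} displays the remainder and quotient of $c+d$ on division by~$2z$. It follows that $a+e=b+f$ and $ae=bf$. Thus $b$ is a root of $(X-a)(X-e)$, whence $e=b$ and $d=d_+(a,b,c)$.

By Lemma~\ref{descent lemma} again, $c=d_+(a,b,g)$ for some integer $g\ge0$. Now~\eqref{growth} gives $a^2b^2\ge d>4abc>16a^2b^2g$. Therefore $g=0$, and~\eqref{doubly regular} holds.
\end{proof}

\subsection{Counting the extensions of a pair}

\begin{proof}[Proof of Theorem~\ref{other thm}]
Suppose that $a<b<c<d\le x$ is a Diophantine quadruple that is not doubly regular. Lemma~\ref{gap lemma} gives $r^2-1=ab<x^{1/2}$. There are $O(x^{1/4})$ choices for $r$, and hence, by the divisor bound, $O_\ep(x^{1/4+\ep})$ choices for $a$ and~$b$.

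Fix $a$ and $b$. Both $c$ and $d$ belong to the set $E$ of integers $n\in[0,x]$ for which $an+1$ and $bn+1$ are squares; note that $b\notin E$. If $n\in E$ and $n<b$, then $\sqrt{bn+1}$ is a solution of $X^2\equiv1\pmod b$ in $[1,b]$. There are at most $2^{\omega(b)+1}\ll_\ep x^\ep$ such solutions, where $\omega(b)$ is the number of primes dividing~$b$. If $n\in E$ and $n>b$, then Lemma~\ref{descent lemma} and~\eqref{growth} show that $n=d_+(a,b,e)$ for some $e\in E$ with $e<n/4$. Every element of $E$ is therefore reached from an element smaller than $b$ by $O(\log x)$ applications of the map $e\mapsto d_+(a,b,e)$, and so $\#E\ll_\ep x^\ep\log x$.

Altogether there are $O_\ep(x^{1/4+3\ep}\log^2x)$ quadruples, which suffices because $\ep$ is arbitrary.
\end{proof}

\section{The asymptotic formula}
\label{main section}

It remains to add up the terms in Theorem~\ref{sandwich thm}. Lemma~\ref{lattice lemma} below states that $N(y)=\kappa y+O(y^{3/4})$ for all $y>0$, where $\kappa=4/\Gamma(\frac23)^3$.

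\begin{proof}[Proof of Theorem~\ref{main thm}]
Let $y=(x/4)^{1/3}\ge1$. The two bounds in Theorem~\ref{sandwich thm} differ by three terms, each of which is $O(y)$, and $N(y/k)=0$ when $k>y$. Hence
\[
  Q(x)=\sum_{k\le y}\bigg(\frac{\kappa y}k+O\bigg(\frac{y^{3/4}}{k^{3/4}}\bigg)\bigg)+O(y)=\kappa y\log y+O(y)=\frac\kappa{3\cdot4^{1/3}}\,x^{1/3}\log x+O(x^{1/3}),
\]
and $\kappa/(3\cdot4^{1/3})=C$. By Theorem~\ref{other thm}, the quadruples that are not doubly regular are absorbed by the error term.
\end{proof}

\section{Coprime lattice points}
\label{lattice section}

Finally we estimate $N(y)$ in the usual way, by comparing a lattice point count with an area and then removing common factors.

\begin{lemma}
For all $y>0$, we have $N(y)=\kappa y+O(y^{3/4})$, where $\kappa=4/\Gamma(\frac23)^3$.
\label{lattice lemma}
\end{lemma}

\begin{proof}
Let $R$ be the region of the plane defined by $u,v>0$ and $uv(u+v)\le y^{3/2}$, and let $M(y)$ be the number of integer points in~$R$. The substitution $(u,v)=(w\theta,w(1-\theta))$ has $du\,dv=w\,dw\,d\theta$, and it describes $R$ by $0<\theta<1$ and $0<w\le y^{1/2}(\theta(1-\theta))^{-1/3}$. So $R$ has area $Ay$, where
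\[
  A=\frac12\int_0^1\big(\theta(1-\theta)\big)^{-2/3}\,d\theta=\frac{\Gamma(\frac13)^2}{2\Gamma(\frac23)}=\frac{2\pi^2}{3\Gamma(\frac23)^3}
\]
by Euler's beta integral and the reflection formula $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$.

The function $uv(u+v)$ increases in each variable. Therefore, as $(u,v)$ runs over the integer points of $R$, the disjoint squares $(u-1,u]\times(v-1,v]$ lie inside $R$, while the squares $[u,u+1)\times[v,v+1)$ cover every point of $R$ whose coordinates are both at least~1. Since $uv^2\le y^{3/2}$ on $R$, the part of $R$ with $u<1$ has area at most $\int_0^1y^{3/4}u^{-1/2}\,du=2y^{3/4}$, and by symmetry so does the part with $v<1$. Hence
\[
  Ay-4y^{3/4}\le M(y)\le Ay
\]
for every $y>0$. Exactly $M(y/g^2)$ of the integer points in $R$ have both coordinates divisible by~$g$, and so M\"obius inversion gives
\[
  N(y)=\sum_{g\ge1}\mu(g)M\Big(\frac y{g^2}\Big)=Ay\sum_{g\ge1}\frac{\mu(g)}{g^2}+O\bigg(y^{3/4}\sum_{g\ge1}\frac1{g^{3/2}}\bigg)=\frac{6A}{\pi^2}\,y+O(y^{3/4}).
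\]
As $6A/\pi^2=\kappa$, the proof is complete.
\end{proof}

\end{document}
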